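\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\E}{E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Redundant checks do not improve the LP decoding thresholds\\ of random regular LDPC codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bazzi and Audah (2015) showed that redundant parity checks do not improve the threshold of the Linear Programming (LP) decoder on the Binary Symmetric Channel (BSC) if the Tanner graph is asymptotically strong and rigid. The usual random regular graphs are not rigid. We prove the conclusion unconditionally for random $(d_v,d_c)$-regular codes, for all $d_c>d_v\geq3$, and for a much tighter LP: the threshold is unchanged even if we impose the convex hull of every system of $o(n)$ redundant checks, where $n$ is the block length. The result holds on the BSC and on the Gaussian channel, and it extends to every symmetric channel whose log-likelihood ratio has finite mean. For arbitrary linear codes, we show that high degree checks never improve the bit-error threshold, and that the same statement for the block-error threshold is false without asymptotic strength. We also settle the two conjectures of Bazzi and Audah on random graphs, and we answer their question on LP capacity: with all redundant checks included, LP decoding stays bounded away from the Shannon capacity of the BSC.
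\end{abstract}

\section{Introduction}

Low Density Parity Check (LDPC) codes, due to Gallager \cite{Gal63}, are linear codes described by sparse bipartite graphs \cite{Tan81,RU08}. Feldman, Wainwright and Karger \cite{FWK05} proposed to decode them by a Linear Programming (LP) relaxation of Maximum Likelihood (ML) decoding. This decoder handles a constant fraction of adversarial errors on good expanders \cite{FMS07,Vid13}, and it has a positive threshold on regular graphs of logarithmic girth \cite{ADS12}. For large check degrees, however, its threshold is far below that of ML decoding \cite{VK06}. Three ways of tightening the relaxation have been studied: adding redundant checks, lifting \cite{FWK05}, and merging check nodes \cite{BG11}.

The closest work to ours is that of Bazzi and Audah \cite{BA15}. They proved that adding all redundant checks leaves the threshold on the Binary Symmetric Channel (BSC) unchanged, provided that the graph has bounded check degree and is \emph{asymptotically strong} and \emph{rigid}. Rigidity forces the girth to tend to infinity and the checks to be linearly independent. It thus excludes the usual random regular ensemble, as well as every regular graph of even variable degree. For regular ensembles of logarithmic girth they left it as a conjecture. Bazzi and Abou-Faycal \cite{BAF15} extended the theorem, under the same hypotheses, to discrete channels with bounded log-likelihood ratios, and noted that their proof breaks down for unbounded ones. On the erasure channel, Zhu \cite{Zhu26} recently showed that redundant checks of degree up to $c\log n$ do not improve the peeling threshold of random regular codes. For lifting, Ghazi and Lee \cite{GL14} showed that linearly many Sherali--Adams rounds correct only an $O(1/d_c)$ fraction of errors, where $d_c$ is the check degree.

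We prove that redundant checks do not help random regular codes, with no further hypothesis on the graph and with unbounded log-likelihood ratios allowed. Moreover, we allow any $o(n)$ redundant checks to be merged into a single constraint, and we impose all such constraints at once.

The proofs in \cite{BA15,BAF15} work with the dual LP. Ours compare the primal polytopes. We use the LP excess idea of \cite{BGU14,BAF15} and the base packing theorem of Edmonds \cite{Edm65}. We also use induction along long paths and decay of correlations in sparse graphs, two techniques from the theory of integrality gaps \cite{ABLT06,CMM09}. Our expansion argument combines the matchings of \cite{FMS07} with the growing neighborhoods of \cite{BA15}, and we handle girth by the switching method (see \cite{MWW04}).

We fix notation in Sections \ref{s:tanner} and \ref{s:lp}, state the results in Section \ref{s:results}, and outline the paper in Section \ref{s:outline}.

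\subsection{Tanner graphs and merged redundant checks}\label{s:tanner}

Let $G=(V,C,E)$ be a Tanner graph with variable nodes $V=\{1,\dots,n\}$ and check nodes $C$. For a set $X$ of nodes on one side, $N(X)$ is its neighborhood and $e(X)$ is the number of edges incident to it. We identify a check $j$ with the indicator vector of $N(j)$ in $\F_2^n$, so the code of $G$ is $Q=C^\perp$. For $x\in\R^n$ we write $x(S)=\sum_{i\in S}x_i$. The \emph{fundamental polytope} is $P(G)=\bigcap_{j\in C}\conv(\{j\}^\perp)$. The cone that it generates consists of the $x\geq0$ such that
\begin{equation}\label{cone}
2x_i\leq x(N(j))\qquad\text{for all }j\in C\text{ and }i\in N(j)
\end{equation}
(see \cite{FWK05,KV03}). As in \cite{BA15}, the graph $\overline G$ has all nonzero words of $Q^\perp$ as checks, and $\overline G^k$ has those of weight at most $k$.

\begin{definition}[Merged redundant checks]
A \emph{relaxation} of $Q$ is an intersection of polytopes $\conv(D^\perp)$, where each $D$ is a subspace of $Q^\perp$. For $r,k\geq1$, let
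\[
P_{r,k}(G)=\bigcap\big\{\conv(D^\perp):\ D\subset Q^\perp,\ \dim D\leq r,\ |\supp D|\leq k\big\},\qquad P_r(G)=P_{r,n}(G),
\]
where $\supp D$ is the union of the supports of the words of $D$.
\end{definition}

Thus $P_{1,k}(G)=P(\overline G^k)$ and $P_1(G)=P(\overline G)$, while $P_r(G)=\conv(Q)$ for $r\geq|C|$. The polytope $P_r(G)$ satisfies every constraint obtained by merging $r$ checks, redundant or not. It also satisfies every linear inequality in at most $r$ variables that is valid for $Q$.

For a family $\G=\{G_n\}_n$ with $n\to\infty$ and functions $r(n),k(n)\geq1$, we denote the corresponding families of polytopes by $\G_{r,k}$ and $\G_r$. We identify the graph families $\G$, $\overline\G$ and $\overline\G^k$ with their families of fundamental polytopes.

\subsection{Linear programming decoder}\label{s:lp}

All channels are binary-input, memoryless and symmetric. Relaxations are invariant under reflection by codewords, so we may assume that the zero codeword is sent \cite{FWK05}. The vector $\gamma$ of log-likelihood ratios (LLRs) then has i.i.d.\ coordinates with $\E e^{-\gamma_1}\leq1$. We call the channel \emph{admissible} if $0<\E|\gamma_1|<\infty$. Examples are the $\e$-BSC with $0<\e<\frac12$ and the Additive White Gaussian Noise (AWGN) channel.

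The LP decoder of a relaxation $R$ minimizes $\ip\gamma x$ over $x\in R$, and it \emph{succeeds} if $0$ is the only minimizer. A family $\cR=\{R_n\}_n$ \emph{decodes} a channel if the success probability tends to $1$. It \emph{nearly decodes} the channel if the largest $\ell_1$-norm of a minimizer is $o(n)$ in probability. On the BSC or the AWGN channel, the \emph{threshold} $\xi_{LP}(\cR)$ is the supremum of the noise levels that $\cR$ decodes (zero if there are none). The \emph{bit-error threshold} $\xi_{bit}(\cR)$ is the supremum of those that it nearly decodes. For general channels we use the following order.

\begin{definition}[Strictly noisier channels]\label{noisier}
Let $W,W'$ be admissible. We call $W'$ \emph{strictly noisier} than $W$ if their LLRs can be coupled so that $\E[\gamma_1'\mid\gamma_1]\leq c(\gamma_1-\delta)$ for some constants $c,\delta>0$.
\end{definition}

Raising the noise level of the BSC or of the AWGN channel makes it strictly noisier, and every admissible channel has strictly noisier channels arbitrarily close to it (Lemma \ref{examples}).

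\subsection{Summary of results}\label{s:results}

Fix $d_c>d_v\geq3$ and $g=g(n)$ with $4\leq g\leq\frac13\log_{d_c}n$. Let $\Gamma_g$ be the uniform distribution on $(d_v,d_c)$-regular Tanner graphs with $n$ variables and girth at least $g$. The usual ensemble is $\Gamma_4$. We say that a \emph{typical family} from $\Gamma_g$ has a property if there are sets $\mathcal A_n$ of probability $1-o(1)$ such that every family with $G_n\in\mathcal A_n$ has it.

\begin{theorem}[Merged redundant checks do not improve LP thresholds]\label{main}
Let $d_c>d_v\geq3$. A typical family $\G$ from $\Gamma_g$ satisfies the following for every $r(n)=o(n)$.
\begin{itemize}
\item[a)] On the BSC and on the AWGN channel, $\xi_{LP}(\G_r)=\xi_{LP}(\overline\G)=\xi_{LP}(\G)$.
\item[b)] For every admissible channel $W$, if $\G_r$ nearly decodes some channel strictly noisier than $W$, then $\G$ decodes $W$.
\end{itemize}
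\end{theorem}

The range $r=o(n)$ cannot be replaced by $r\leq\alpha n$ for any absolute constant $\alpha>0$. Indeed, if $d_v/d_c\leq\alpha$, then $\G_{\alpha n}$ is the ML decoder. As the degrees grow with a fixed ratio, the ML threshold on the BSC stays bounded away from zero \cite{Gal63}, whereas $\xi_{LP}(\G)\leq1/d_c$ \cite{VK06}. Some restriction on the channel is also needed. On the erasure channel, $\G$ performs peeling and $\overline\G$ performs ML decoding, and these have different thresholds \cite{RU08}.

Theorem \ref{main} follows from a deterministic result in which two conditions replace rigidity. They allow short cycles and dependent checks.

\begin{definition}[Locally sparse and locally generated graphs]
A family $\G$ is \emph{locally sparse} if for each $\eta>0$ there is $\alpha>0$ such that, for large $n$, every subgraph of $G_n$ with $v\leq\alpha n$ nodes has at most $(1+\eta)v$ edges. It is \emph{locally generated} if for each $\beta>0$ there is $\alpha>0$ such that, for large $n$, every dual codeword of weight at most $\alpha n$ is a sum of at most $\beta n$ checks.
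\end{definition}

We measure how much of a relaxation $R$ is cut off by another relaxation $R'$ by
\[
\gap(R,R')=\frac1n\max_{x\in R}\min_{x'\in R'}\|x-x'\|_1 .
\]

\begin{theorem}[The polytope barely shrinks]\label{det}
Let $\G$ be locally sparse and locally generated, with all node degrees between $3$ and a constant $d$. If $r(n)=o(n)$, then $\gap(P(G_n),P_r(G_n))\to0$, and conclusions (a) and (b) of Theorem \ref{main} hold.
\end{theorem}

\begin{theorem}[Random regular graphs]\label{random}
For all $d_c>d_v\geq3$, a typical family from $\Gamma_g$ is locally sparse and locally generated.
\end{theorem}

Next we turn to arbitrary codes. We use asymptotic strength in the equivalent form given in \cite[Theorem 8.1]{BA15}, together with a quantitative version.

\begin{definition}[Strength]
A family $\G$ is \emph{asymptotically strong} if for each $\theta>0$ there is $\alpha>0$ such that $x(S)\leq\theta\|x\|_1$ whenever $x\in P(G_n)$ and $|S|\leq\alpha n$. It is \emph{polynomially strong} if there are constants $K,\kappa>0$ such that $x(S)\leq K(|S|/n)^\kappa\|x\|_1$ for all $x\in P(G_n)$ and all $S$.
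\end{definition}

\begin{theorem}[High degree checks, for all codes]\label{high}
Let $\G$ be any family of Tanner graphs.
\begin{itemize}
\item[a)] For all integers $r\geq1$ and $L\geq2$, we have $\gap(P_{r,Lr}(G_n),P_r(G_n))\leq1/L$.
\item[b)] If $k(n)/r(n)\to\infty$, then $\xi_{bit}(\G_{r,k})=\xi_{bit}(\G_r)$ on the BSC and on the AWGN channel.
\item[c)] Suppose that $\G$ is asymptotically strong and has bounded check degree. For each $r(n)$ and each $\delta>0$ there is a constant $L$ such that $\xi_{LP}(\G_{r,Lr})\geq\xi_{LP}(\G_r)-\delta$ on the BSC.
\end{itemize}
\end{theorem}

The case $r=1$ of (c) is Theorem 1.2 of \cite{BA15}. Part (b) shows that for bit errors no hypothesis is needed. For block errors one is needed.

\begin{theorem}[Asymptotic strength cannot be dropped]\label{counter}
There are a family $\G$ with check degrees at most $3$ and a function $k(n)\to\infty$ such that, on the BSC, $\xi_{LP}(\overline\G)=\frac12$ and $\xi_{LP}(\overline\G^k)=0$.
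\end{theorem}

Strength itself follows from less expansion than was known.

\begin{theorem}[Expansion above $1/2$ implies strength]\label{exp}
Let $\theta>\frac12$ and $\alpha>0$. Suppose that all node degrees in $\G$ are between $1$ and a constant $d\geq2$, and that $|N(S)|\geq\theta e(S)$ for all $S\subset V$ with $|S|\leq\alpha n$. Then $\G$ is polynomially strong.
\end{theorem}

Theorem 1.3 of \cite{BA15} needs $\theta>\frac23$. Theorem \ref{exp} implies that the LP decoder corrects a constant fraction of adversarial errors whenever $\theta>\frac12$. For bounded check degree, this answers a question of Viderman \cite{Vid13}, who notes that $\theta=\frac12$ does not suffice. Theorem \ref{exp} and the proof of Theorem \ref{random} also settle Conjectures 10.2 and 10.3 of \cite{BA15} (Remark \ref{conj}).

Finally, we answer Question 10.5(i) of \cite{BA15}. Let $H$ be the binary entropy function.

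\begin{theorem}[Redundant checks do not achieve capacity]\label{cap}
Fix an integer $r\geq1$ and $0<\e<\frac12$, and let $k=r\lceil3/\e\rceil$. For any family $\G$, if $\G_r$ decodes the $\e$-BSC, then the code of $G_n$ has rate at most
\[
1-H(\e)-\frac\e4(1-2\e)^{2k}+o(1).
\]
\end{theorem}

\subsection{Outline}\label{s:outline}

Section \ref{s:excess} reduces the comparison of two decoders to a bound on the gap between their polytopes. We prove Theorem \ref{high} in Section \ref{s:high} and Theorem \ref{exp} in Section \ref{s:exp}. Sections \ref{s:sparse} and \ref{s:random} establish Theorems \ref{det} and \ref{random}, and hence Theorem \ref{main}. Sections \ref{s:counter} and \ref{s:cap} contain the counterexample and the capacity bound. Section \ref{s:disc} lists what remains open.

\section{LP decoding success and LP excess}\label{s:excess}

In this section we show that two relaxations with a small gap decode essentially the same channels. We begin with the examples of Definition \ref{noisier}. The couplings are those of \cite{BGU14,BAF15}.

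\begin{lemma}[Strictly noisier channels]\label{examples}
Raising the noise level of the BSC or of the AWGN channel gives a strictly noisier channel. Every admissible channel is a limit, in total variation, of strictly noisier channels.
\end{lemma}

\begin{proof}
Positive scaling of the LLRs does not affect the definition. For the BSC, scale them to $\pm1$ and write $\e'=\e+(1-\e)\theta$. Let $\gamma_1'=-1$ with probability $\theta$ and $\gamma_1'=\gamma_1$ otherwise. Then $\E[\gamma_1'\mid\gamma_1]=(1-\theta)\gamma_1-\theta$. For the AWGN channel with $\sigma<\sigma'$, use $1+\sigma'Z=\frac{\sigma'}\sigma\big(1+\sigma Z-(1-\frac\sigma{\sigma'})\big)$.

In general, let $p$ be the output law given input $0$, and write $\gamma_1^-=\max\{-\gamma_1,0\}$. For $0<c<1$, let $p'$ have density $e^{(1-c)\gamma_1^-}/Z$ with respect to $p$. Admissibility gives $\Pr[\gamma_1<0]>0$, so $Z>1$. Since $\E e^{-\gamma_1}\leq1$, the constant $Z$ is finite and tends to $1$ as $c\to1$. The symmetric channel defined by $p'$ has $c$ times the LLR map of $p$. Also $p'=\frac1Zp+(1-\frac1Z)q$, where under $q$ the LLR is negative and has finite mean. This mixture gives a coupling with $\E[\gamma_1'\mid\gamma_1]=\frac cZ(\gamma_1-\delta)$ for some $\delta>0$.
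\end{proof}

For a relaxation $R$, let
\[
\phi_R(\gamma)=\frac1n\max_{x\in R}\ip{-\gamma}x .
\]
This function is nonnegative, convex, positively homogeneous, and nonincreasing in each coordinate. We will also use that, for $w\in[-1,1]^n$ and $M>0$,
\begin{equation}\label{trunc}
|\ip\gamma w|\leq M\|w\|_1+\sum_i(|\gamma_i|-M)^+ .
\end{equation}

\begin{lemma}[LP excess]\label{excess}
Let $W'$ be strictly noisier than $W$, with constants $c,\delta$. If $\cR'$ nearly decodes $W'$, then $\phi_{R_n'}(\gamma-\delta\one)\to0$ in probability on $W$.
\end{lemma}

\begin{proof}
Apply (\ref{trunc}) to $\gamma'$ and a minimizer, and take expectations. Letting $n\to\infty$ and then $M\to\infty$ gives $\E\phi_{R_n'}(\gamma')\to0$. Couple the coordinates independently. By monotonicity and Jensen's inequality,
\[
c\,\E\phi_{R_n'}(\gamma-\delta\one)\leq\E\phi_{R_n'}(\E[\gamma'\mid\gamma])\leq\E\phi_{R_n'}(\gamma').\qedhere
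\]
\end{proof}

The next lemma says that on a strong graph every decoding failure is visible at scale $n$.

\begin{lemma}[Failures are macroscopic]\label{macro}
Let $W$ be admissible. Suppose that $\G$ is polynomially strong, or that $\G$ is asymptotically strong and $W$ has bounded LLRs. For each $\delta>0$ there is $b>0$ such that, with probability $1-o(1)$, every relaxation $R\subset P(G_n)$ whose decoder fails on $\gamma$ has $\phi_R(\gamma-\delta\one)\geq b$.
\end{lemma}

\begin{proof}
If the decoder fails, there is $x$ in the cone generated by $R$ with $\|x\|_1=n$ and $\ip\gamma x\leq0$. We flatten $x$ by a transform familiar from $\ell_1$ metrics \cite{DL97}. For $t>0$, let
\[
\tilde x_i=\tfrac t2\big(1-e^{-2x_i/t}\big),\qquad\text{so that}\qquad 0\leq x_i-\tilde x_i\leq\min\{x_i,x_i^2/t\}.
\]
We claim that $\tilde x/t\in R$. For each subspace $D$ defining $R$, write $x/t=\sum_{y\in D^\perp}\lambda_yy$ with $\lambda_y\geq0$. Add up in $\F_2^n$ a Poisson$(\lambda_y)$ number of copies of each $y$, independently. The result lies in $D^\perp$. Its $i$th coordinate is the parity of a Poisson$(x_i/t)$ variable, so its mean is $\tilde x_i/t$. This proves the claim.

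Let $a_i=\gamma_i^-+\delta$. We first choose an integer $M\geq\delta$ such that $\sum_{a_i>M}a_ix_i\leq\delta n/4$. This is immediate for bounded LLRs. Otherwise, $\sum_ie^{-\gamma_i}\leq2n$ with probability $1-o(1)$ by the law of large numbers. Then at most $2ne^{\delta-s}$ of the $a_i$ exceed $s$, for each $s\geq\delta$, and polynomial strength gives
\[
\sum_{a_i>M}a_ix_i\leq Kn\sum_{s\geq M}(s+1)(2e^{\delta-s})^\kappa\leq\delta n/4
\]
for a large constant $M$.

At most $n/A$ coordinates of $x$ exceed $A$. By asymptotic strength, their sum is at most $\delta n/(8M)$ for a large constant $A$. With $t=8AM/\delta$, we get $\|x-\tilde x\|_1\leq\delta n/(8M)+An/t=\delta n/(4M)$. Hence $\ip a{x-\tilde x}\leq\delta n/2$, and
\[
\ip{\gamma-\delta\one}{\tilde x}\leq\ip{\gamma-\delta\one}x+\ip a{x-\tilde x}\leq-\delta n/2 .
\]
Take $b=\delta/(2t)$.
\end{proof}

\begin{lemma}[Comparison of decoders]\label{compare}
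Let $W'$ be strictly noisier than $W$. Let $\cR,\cR'$ be families of relaxations such that $\cR'$ nearly decodes $W'$.
\begin{itemize}
\item[a)] If $\gap(R_n,R_n')\to0$, then $\cR$ nearly decodes $W$.
\item[b)] Let $\G$ and $W$ be as in Lemma \ref{macro}, and let $R_n\subset P(G_n)$. There is $\eta>0$, depending only on $\G,W,W'$, such that $\cR$ decodes $W$ if $\gap(R_n,R_n')\leq\eta$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{trunc}), Lemma \ref{excess} and the law of large numbers, for each fixed $M$,
\[
\phi_{R_n}(\gamma-\delta\one)\leq M\gap(R_n,R_n')+\E(|\gamma_1-\delta|-M)^++o(1)
\]
with probability $1-o(1)$. The middle term tends to $0$ as $M\to\infty$. For (a), note that any minimizer $x$ has $\ip\gamma x\leq0$, so $\delta\|x\|_1\leq n\phi_{R_n}(\gamma-\delta\one)$. For (b), choose $M$ and then $\eta$ to make the right side less than the constant $b$ of Lemma \ref{macro}.
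\end{proof}

\section{Impact of high degree checks}\label{s:high}

In this section we prove Theorem \ref{high}. A single check of degree at least $L$ does not cut the box $[1/L,1-1/L]^n$. The following lemma extends this to systems of checks.

\begin{lemma}[Disjoint bases give a box]\label{box}
Let $A$ be a matrix over $\F_2$ with independent rows and column set $I$. If its columns contain $L\geq2$ pairwise disjoint bases, then $\conv\{y:Ay=s\}\supset[1/L,1-1/L]^I$ for every $s$.
\end{lemma}

\begin{proof}
Given $w\in\R^I$, let $y\in\{0,1\}^I$ be the indicator of $\{i:w_i>0\}$. For each of the $L$ bases, we can change $y$ within that basis to get a solution. The average $\bar y$ of these solutions is within $1/L$ of $y$ in every coordinate. So $\ip w{\bar y}$ is at least the maximum of $\ip w\cdot$ over the box. Thus no hyperplane separates a point of the box from the convex hull.
\end{proof}

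We use the base packing theorem \cite{Edm65}: the columns of a matrix contain $L$ pairwise disjoint bases if and only if deleting any set $X$ of columns lowers the rank by at most $|X|/L$.

\begin{proof}[Proof of Theorem \ref{high}]
The idea for (a) is to split any system of $r$ checks into a part with small support and a part covered by Lemma \ref{box}.

Coordinates on which $Q$ vanishes are zero throughout both polytopes, and we may delete them. Then the average of the codewords is $\frac12\one$. Let $x\in P_{r,Lr}(G)$ and put
\[
x'=(1-2/L)x+\one/L .
\]
By convexity $x'\in P_{r,Lr}(G)$, and $\|x-x'\|_\infty\leq1/L$. We show that $x'\in\conv(D^\perp)$ for every subspace $D\subset Q^\perp$ of dimension at most $r$.

For $S\subset V$, let $D_S$ consist of the words of $D$ supported in $S$. Choose $S$ to maximize $L\dim D_S-|S|$. Comparison with the empty set gives $|S|\leq Lr$, so $x'\in\conv(D_S^\perp)$. Extend a basis of $D_S$ to a basis of $D$, and let the rows of $A$ be the restrictions of the added vectors to $I=V\setminus S$. These rows are independent. Deleting a set $X\subset I$ of columns lowers the rank of $A$ by $\dim D_{S\cup X}-\dim D_S$, which is at most $|X|/L$ by the choice of $S$. So $A$ has $L$ disjoint column bases.

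Write $x'$ as an average of words $y\in D_S^\perp$. For each such $y$, the words of $D^\perp$ that agree with $y$ on $S$ are described on $I$ by a system $Ay'=s$. Since $x'|_I\in[1/L,1-1/L]^I$, Lemma \ref{box} gives $(y|_S,x'|_I)\in\conv(D^\perp)$. Averaging over $y$ proves (a).

For (b), part (a) gives $\gap(P_{r,k}(G_n),P_r(G_n))\to0$, and the gap in the other direction is zero. Apply Lemmas \ref{examples} and \ref{compare}(a) in both directions.

For (c), we may assume that $\e=\xi_{LP}(\G_r)-\delta$ is positive. Choose $\e'>\e$ such that $\G_r$ decodes the $\e'$-BSC, and let $\eta$ be given by Lemma \ref{compare}(b). Take $L\geq2$ at least $1/\eta$ and at least the maximum check degree. Then $P_{r,Lr}(G_n)\subset P(G_n)$, so $\G_{r,Lr}$ decodes the $\e$-BSC by (a).
\end{proof}

\section{Expansion and asymptotic strength}\label{s:exp}

In this section we show that expansion above $1/2$ implies polynomial strength.

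\begin{proof}[Proof of Theorem \ref{exp}]
We show that the mass of a point of $P(G_n)$ grows geometrically along the neighborhoods of any small set.

Let $x\in P(G_n)$ and $\nu(S)=\sum_{i\in S}\deg(i)x_i$. Suppose that $|S|\leq\alpha n$. By the fractional form of Hall's theorem, there are weights $w_{ij}\geq0$ on the edges at $S$ with $\sum_jw_{ij}=\theta\deg(i)$ for $i\in S$ and $\sum_iw_{ij}\leq1$ for each check $j$. By (\ref{cone}),
\[
2\theta\,\nu(S)=\sum_{i,j}2w_{ij}x_i\leq\sum_{j\in N(S)}x(N(j))\leq\nu(N(N(S))).
\]
Also $|N(N(S))|\leq d^2|S|$. Given any nonempty $S$, let $t\geq0$ be the least integer with $d^{2t}|S|>\alpha n$. We can apply the inequality $t$ times, which gives
\[
x(S)\leq\nu(S)\leq(2\theta)^{-t}d\|x\|_1\leq d\Big(\frac{|S|}{\alpha n}\Big)^\kappa\|x\|_1,\qquad\kappa=\frac{\log2\theta}{2\log d}.\qedhere
\]
\end{proof}

\begin{lemma}[Sparse graphs expand]\label{sparseexp}
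Let $\G$ be locally sparse, with all node degrees between $3$ and $d$. There is $\alpha>0$ such that, for large $n$, each set $X$ of at most $\alpha n$ nodes on one side has $|N(X)|\geq\frac35e(X)$, and at least $\frac15e(X)$ nodes have exactly one neighbor in $X$. In particular, $\G$ is polynomially strong.
\end{lemma}

\begin{proof}
For small $\alpha$, local sparsity gives $e(X)\leq\frac{15}{14}(|X|+|N(X)|)$. Since $|X|\leq e(X)/3$, the first bound follows. The number of nodes with exactly one neighbor in $X$ is at least $2|N(X)|-e(X)$. The last claim follows from Theorem \ref{exp}.
\end{proof}

\section{Impact of redundant checks on locally sparse graphs}\label{s:sparse}

In this section we prove Theorem \ref{det}. The main step is to show that a point lying well inside the polytope of each check is the mean of a random solution to any sparse system of checks.

Let $\Pi_j\subset\R^{N(j)}$ be the convex hull of the even weight vectors. Call $u\in[0,1]^n$ \emph{$\rho$-interior} if $u|_{N(j)}+[-\rho,\rho]^{N(j)}\subset\Pi_j$ for every check $j$.

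\begin{lemma}[Interior points satisfy sparse systems]\label{ear}
Let $0<\rho\leq\frac12$. Choose $h\geq1$ with $(1-\rho/2)^h\leq\rho$, and let $\ell=2h+1$ and $\eta=1/(6\ell+9)$. Let $G$ have check degrees at least $3$. Let $T\subset C$ be such that every subgraph on $v$ nodes of $T\cup N(T)$ has at most $(1+\eta)v$ edges. Suppose that $u$ is $\rho$-interior, and that $u=\frac12$ on $N(j)$ for each check $j$ lying on a cycle of length at most $2\ell$. Then $u\in\conv(T^\perp)$.
\end{lemma}

\begin{proof}
We construct a random word of $T^\perp$ with mean $u$, by induction on $|T|$. The case $T=\emptyset$ is clear.

For each check $j$, the vector $u'=u+\rho(2u-\one)$ restricts to a point of $\Pi_j$, and $u=(u'+\rho\one)/(1+2\rho)$. So there is a distribution $\mu_j$ on even weight vectors with mean $u|_{N(j)}$ that contains the uniform distribution with weight $2\rho/(1+2\rho)\geq\rho$. As $\deg(j)\geq3$, any two coordinates take each of their four joint values with probability at least $\rho/4$ under $\mu_j$.

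Call a variable \emph{shared} if it has at least two neighbors in $T$. Let $F$ be the subgraph induced on $T$ and the shared variables.

\emph{Case 1: some $j\in T$ has at most one shared variable.} Take the random word for $T\setminus\{j\}$. Resample the unshared variables of $j$ from $\mu_j$, conditioned on the shared variable if there is one.

\emph{Case 2: some component of $F$ is a cycle of length at most $2\ell$.} Its set $T_0$ of checks has no variable in common with $T\setminus T_0$. Each check of $T_0$ has degree at least $3$ and so has an unshared variable. Hence no sum of checks of $T_0$ has weight one, and the uniform distribution on $T_0^\perp$ has mean $\frac12=u$ on $N(T_0)$. Use it on $N(T_0)$, and use induction on the rest.

\emph{Case 3: neither case holds.} Then $F$ has minimum degree at least $2$. We claim that it contains a path
\[
v_0,\ j_1,\ v_1,\ \dots,\ j_\ell,\ v_\ell
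\]
of distinct nodes, all of degree $2$ in $F$, where the $v_t$ are variables. This is clear if a component is a cycle. Otherwise take a component with $v$ nodes and $f$ edges, and suppress its nodes of degree $2$. The resulting multigraph has minimum degree at least $3$, so it has at most $3(f-v)\leq3\eta f$ edges. One of these comes from a path with at least $1/(3\eta)=2\ell+3$ edges, which proves the claim.

Take the random word for $T\setminus\{j_1,\dots,j_\ell\}$, and condition on its values $a$ at $v_0$ and $b$ at $v_\ell$. The other variables of $j_1,\dots,j_\ell$ occur in no remaining check of $T$, so we are free to resample them.

Let $\pi_a$ be the law obtained by starting from $v_0=a$ and sampling $\mu_{j_1},\dots,\mu_{j_h}$ in turn, each conditioned on the preceding $v_t$. Averaged over $a$, it has mean $u$. The values of $v_0,\dots,v_h$ form a Markov chain whose transition probabilities are all at least $\rho/4$. Therefore the mean $p_a$ of $v_h$ under $\pi_a$ satisfies
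\[
|p_a-u_{v_h}|\leq(1-\rho/2)^h\leq\rho .
\]
Define $\pi'_b$ in the same way from the other end, using $j_\ell,\dots,j_{h+2}$. The mean $p'_b$ of $v_{h+1}$ under $\pi_b'$ is within $\rho$ of $u_{v_{h+1}}$.

Since $u$ is $\rho$-interior, the middle check $j_{h+1}$ has a distribution on even weight vectors with mean $p_a$ at $v_h$, mean $p_b'$ at $v_{h+1}$, and mean $u$ elsewhere. Sample from it. Then sample $\pi_a$ conditioned on $v_h$, and $\pi'_b$ conditioned on $v_{h+1}$. All checks of $T$ are now satisfied. Given $(a,b)$, the two sides have laws $\pi_a$ and $\pi'_b$, so after averaging over $(a,b)$ every variable has mean $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
We move a point of $P(G_n)$ slightly towards $\frac12\one$, and all the way near short cycles. Lemma \ref{ear} then handles the systems with small support, and Theorem \ref{high}(a) handles the rest.

Fix $0<\delta<1$, let $\rho=\delta/12$, and take $\ell$ and $\eta$ from Lemma \ref{ear}. Throughout, $n$ is large.

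\emph{Step 1: there are $o(n)$ cycles of length at most $2\ell$.} Fix $M$. By local sparsity, no subgraph of bounded size has more edges than nodes. So any two such cycles are more than $2M$ apart, and their neighborhoods of radius $M$ are disjoint. Each neighborhood has at least $M$ nodes, since otherwise it would be a whole component of bounded size and minimum degree at least $3$. Thus there are at most $(d+1)n/M$ such cycles, and $M$ is arbitrary.

\emph{Step 2: an interior point.} Let $B$ be the set of variables adjacent to a check on such a cycle. Given $x\in P(G_n)$, put
\[
\lambda_i=\max\{\delta,\ 1-\rho\operatorname{dist}(i,B)\},\qquad u_i=(1-\lambda_i)x_i+\lambda_i/2,
\]
where $\operatorname{dist}$ is the graph distance. Then $u=\frac12$ on $B$. By Step 1 and the degree bound, $\lambda_i=\delta$ for all but $o(n)$ variables, so $\|u-x\|_1\leq\delta n$.

Fix a check $j$ and let $\lambda=\min_{i\in N(j)}\lambda_i\geq\delta$. By Lemma \ref{box}, $\Pi_j$ contains $[\frac13,\frac23]^{N(j)}$. Hence it contains the cube of radius $\lambda/6\geq2\rho$ around the restriction of $(1-\lambda)x+\frac\lambda2\one$. On $N(j)$ the $\lambda_i$ differ by at most $2\rho$, so $u$ is within $\rho$ of the center of this cube. Thus $u$ is $\rho$-interior.

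\emph{Step 3: systems with small support.} Choose $\beta>0$ so that every nonempty set of at most $3\beta n$ checks meets the sparsity condition of Lemma \ref{ear} and has nonzero sum. This is possible by local sparsity and Lemma \ref{sparseexp}. Let $\alpha$ correspond to $\beta$ in the definition of a locally generated family.

Let $D\subset Q^\perp$ be a subspace with $|\supp D|\leq\alpha n$. Each $z\in D$ is the sum of a set $T(z)$ of at most $\beta n$ checks. The symmetric difference of $T(z)$, $T(z')$ and $T(z+z')$ has sum zero and size at most $3\beta n$, so it is empty. Hence $z\mapsto T(z)$ is linear. Each check of $T=\bigcup_zT(z)$ therefore lies in exactly half of the sets $T(z)$, which gives $|T|\leq2\beta n$. By Lemma \ref{ear}, $u\in\conv(T^\perp)\subset\conv(D^\perp)$.

\emph{Step 4: conclusion.} Let $L=\lceil1/\delta\rceil$. Since $Lr\leq\alpha n$, Step 3 gives $u\in P_{r,Lr}(G_n)$. By Theorem \ref{high}(a), $\gap(P(G_n),P_r(G_n))\leq2\delta$. As $\delta$ is arbitrary, the gap tends to zero.

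The family is polynomially strong by Lemma \ref{sparseexp}, so Lemma \ref{compare}(b) gives conclusion (b). With Lemma \ref{examples}, this yields $\xi_{LP}(\G)\geq\xi_{LP}(\G_r)$. Conclusion (a) follows because $P_r(G_n)\subset P(\overline{G_n})\subset P(G_n)$.
\end{proof}

\section{Sparsity and nondegeneracy of random graphs}\label{s:random}

In this section we prove Theorem \ref{random}. Let $m=d_vn/d_c$ be the number of checks and $J=d_vn$ the number of edges. Give each node as many sockets as its degree. A \emph{configuration} is a perfect matching between the variable sockets and the check sockets. Counting double edges as cycles of length $2$, the ensemble $\Gamma_g$ is induced by a uniform configuration conditioned on girth at least $g$.

\begin{lemma}[Conditioning on girth]\label{switch}
For large $n$, a uniform configuration has girth at least $g$ with probability at least $e^{-o(n)}$. Conditioned on this event, any $f\leq n$ given pairs of sockets are all matched with probability at most $n^{-f}$.
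\end{lemma}

\begin{proof}
Let $b=\lceil\sqrt n\,\rceil$. At most $2d_c^{g+1}\leq b$ edges are at distance less than $g$ from a given edge $ij$. Call the other edges \emph{far}. A \emph{switch} replaces $ij$ and a far edge $i'j'$ by $ij'$ and $i'j$.

A cycle created by a switch either contains an old path from $\{i,j\}$ to $\{i',j'\}$, or consists of the two new edges and old paths from $i$ to $j$ and from $i'$ to $j'$. Its length is at least $g$ in the first case and at least twice the old girth in the second. So switches preserve girth at least $g$. If the girth is smaller, switching an edge of a shortest cycle reduces the number of cycles of that length and creates no shorter ones. Hence configurations of girth at least $g$ exist.

Now condition on girth at least $g$ and on the presence of a set $F$ of $f<J-b$ pairs. Consider one more pair. A configuration containing it admits at least $J-f-b$ switches with far edges outside $F$. The result of a switch determines both the original configuration and the switch. So the pair has conditional probability at most $1/(J-f-b)$.

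Multiplying these bounds gives the second claim, since $J\geq3n$. It also shows that each configuration has conditional probability at most $1/(J-b)!$. The girth event thus has probability at least $(J-b)!/J!\geq J^{-b}=e^{-o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
It suffices to verify each condition with probability $1-o(1)$ for fixed $\eta$ and $\beta$. A diagonal argument then gives the sets $\mathcal A_n$.

\emph{Local sparsity.} Let $0<\eta\leq1$, $v\leq n/3$ and $f=\lfloor(1+\eta)v\rfloor+1\leq3v$. By Lemma \ref{switch}, the probability that some $v$ nodes span at least $f$ edges is at most
\[
\binom{n+m}v\binom{d_c^2v^2}fn^{-f}\leq\Big(\frac{2en}v\Big)^v\Big(\frac{ed_c^2v}n\Big)^f\leq\big(K(v/n)^\eta\big)^v,\qquad K=2e(ed_c^2)^3 .
\]
If $K\alpha^\eta\leq\frac12$, the sum over $1\leq v\leq\alpha n$ tends to zero by dominated convergence.

\emph{Local generation.} We may assume that $\beta<1/(2d_c)$. Choose $0<\alpha<\frac12$ with
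\[
H(\alpha)<(1-d_v/d_c)H(\beta).
\]
Consider first an unconditioned configuration. Fix $z\in\F_2^n$ and a set $T$ of $\tau m$ checks with $\beta n\leq|T|\leq m-\beta n$, so that $\beta\leq\tau\leq1-\beta$. The variable sockets matched to $T$ form a uniform set of size $\tau J$. For $1\leq a\leq d_v$, let $A_a$ be the set of variables whose $a$th socket is in this set, and let $\tau_a=|A_a|/n$. The $\tau_a$ have average $\tau$, and the sum of $T$ is the sum modulo $2$ of the indicators of the $A_a$.

If this sum equals $z$, then any one of the $A_a$ is determined by the others. Omit the one with the largest $H(\tau_a)$. For given $\tau_1,\dots,\tau_{d_v}$, the number of choices is then at most
\[
2^{n(1-1/d_v)\sum_aH(\tau_a)}\leq2^{n(d_v-1)H(\tau)},
\]
by concavity. Since $\binom J{\tau J}\geq2^{JH(\tau)}/(J+1)$, the sum of $T$ equals $z$ with probability at most $n^{O(1)}2^{-nH(\tau)}$.

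There are at most $2^{mH(\tau)}$ sets $T$ of this size and at most $2^{nH(\alpha)}$ words $z$ of weight at most $\alpha n$. By the choice of $\alpha$, with probability $1-e^{-\Omega(n)}$ every $T$ with $\beta n\leq|T|\leq m-\beta n$ has a sum of weight greater than $\alpha n$. By Lemma \ref{switch}, this remains true after conditioning on the girth.

It remains to consider $|T|>m-\beta n$. If $d_v$ is odd, all checks add up to the all-ones word, so the sum of $T$ has weight at least $n-d_c\beta n>\alpha n$. If $d_v$ is even, all checks add up to zero, so $T$ has the same sum as its complement, which has fewer than $\beta n$ checks.
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{det} and \ref{random}.

\begin{remark}[The conjectures of \cite{BA15}]\label{conj}\em
By Theorem \ref{random} and Lemma \ref{sparseexp}, a random $(d_v,d_c)$-regular graph is asymptotically strong for all $d_c>d_v\geq3$. This is Conjecture 10.2 of \cite{BA15}.

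Conjecture 10.3 asserts that, in the ensemble of logarithmic girth, any sum of at least $c\log n$ checks has weight tending to infinity. Lemma \ref{sparseexp} and the proof above show that, with high probability, every set $T$ of checks has a sum of weight $\Omega(|T|)$ if $d_v$ is odd, and of weight $\Omega(\min\{|T|,m-|T|\})$ if $d_v$ is even. So the conjecture is true for odd $d_v$, without its restriction on $d_v/d_c$. For even $d_v$ it is false as stated, because all checks add up to zero, and it becomes true if $T$ is identified with its complement.
\end{remark}

\section{Graphs that are not asymptotically strong}\label{s:counter}

In this section we prove Theorem \ref{counter}. We normalize the LLRs of the BSC to $\pm1$.

\begin{proof}[Proof of Theorem \ref{counter}]
We attach a deep circuit to a few well protected bits. Long checks tie each gate directly to these bits. Short checks, on the other hand, allow a point whose coordinates grow exponentially with depth.

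Let $w$ be large and $k=\lfloor\sqrt w\rfloor$. Let $V_0=B_0$ be the standard basis of $\F_2^w$, and let $B_1,\dots,B_w$ be independent uniform ordered bases. For $1\leq s\leq w$, expand each member of $B_s$ in the basis $B_{s-1}$, and let $V_s$ be the set of all nonzero prefix sums of these expansions. Then $B_s\subset V_s$ and $|V_s|\leq w^2$. Put $V_{w+1}=\emptyset$. We claim that the bases can be chosen so that the following holds.
\begin{itemize}
\item[$(*)$] For $2\leq t\leq w$, no nonzero sum of at most two vectors of $V_t\cup V_{t+1}$ is a sum of at most $k$ vectors of $V_0\cup\dots\cup V_{t-2}$.
\end{itemize}
Indeed, index the prefix sums by basis member and prefix length. A sum of the first kind with fixed indices depends only on $B_{t-1},B_t,B_{t+1}$, so it is independent of $V_0,\dots,V_{t-2}$. Its law is invariant under $GL_w(\F_2)$, so it equals a given nonzero vector with probability at most $1/(2^w-1)$. A union bound over $w^{O(k)}$ possibilities proves the claim.

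\emph{The gadget.} The \emph{level} of a vector is the least $s$ for which it lies in $V_s$. For each member of $B_0$, take a group of $w^5$ variables labeled by it and chained by checks of degree $2$. For each vector of positive level, take one \emph{inner} variable labeled by it. There are at most $w^3$ inner variables. The label of each is the sum of two labels constructed earlier, and we add the corresponding check of degree $3$. The codewords are the evaluations of linear functionals on the labels. Hence the dual codewords are the sets of variables whose labels add up to zero. Let $G_n$ be the disjoint union of $2^{w^4}$ gadgets.

\emph{All checks.} Let $x\in P(\overline{G_n})$ and consider one gadget. By (\ref{cone}), $x$ is constant on each group, with values $x_1,\dots,x_w$ say, and each inner coordinate is at most $\sum_ax_a$. Fix $\e<\frac12$. By Hoeffding's inequality, the LLRs in a group add up to at least $(\frac12-\e)w^5$, except with probability $e^{-\Omega(w^5)}$. So with high probability this holds for all $w2^{w^4}$ groups. Each gadget then contributes at least $((\frac12-\e)w^5-w^3)\sum_ax_a$ to $\ip\gamma x$, which is positive unless $x$ vanishes on the gadget. Thus $\xi_{LP}(\overline\G)=\frac12$.

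\emph{Checks of degree at most $k$.} On one gadget, let $x$ equal $2^{s/2}$ at each variable of level $s$, and let $x$ be zero elsewhere. We verify (\ref{cone}) for a dual codeword of the gadget of weight at most $k$. It suffices to consider a member $v$ of highest level $s$.

If $s=0$, there is another member with the same value. If $s\geq1$, the label of $v$ is not repeated, so there are at least two other members. If two of them have level at least $s-2$, then (\ref{cone}) holds. Otherwise $s\geq3$, and at most one other member $v'$ has level at least $s-2$. If there is such a $v'$ of level at least $s-1$, then $v+v'$ contradicts $(*)$ with $t=s-1$. If not, $v$ contradicts $(*)$ with $t=s$. So $x$ lies in the cone generated by $P(\overline{G_n}^k)$.

By $(*)$, the members of $B_w$ have level at least $w-1$. If all inner variables of the gadget are flipped, then $\ip\gamma x\leq w^6-2^{(w-1)/2}<0$ and the decoder fails. This event has probability at least $\e^{w^3}$ for each gadget. For every $\e>0$, it occurs in one of the $2^{w^4}$ gadgets with high probability. Thus $\xi_{LP}(\overline\G^k)=0$.
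\end{proof}

A disjoint union with a typical regular graph of comparable length gives an example with rate bounded away from zero and $\xi_{LP}(\overline\G)>0=\xi_{LP}(\overline\G^k)$.

\section{LP capacity of the BSC}\label{s:cap}

In this section we prove Theorem \ref{cap}.

\begin{proof}[Proof of Theorem \ref{cap}]
We show that LP decoding success forces linearly many independent checks of low degree. We then apply the entropy argument that Gallager \cite{Gal63} used for codes of bounded check degree.

Let $D$ be the span of the dual codewords of weight at most $k$, and let $t=\dim D$. Then $D^\perp\subset P_{r,k}(G_n)$. Write $|y|$ for Hamming weight. For large $n$, the decoder succeeds on $\gamma=(-1)^y$ for some error pattern $y$ with $|y|\geq\frac56\e n$. Since $D^\perp$ has codimension $t$, there is $c\in D^\perp$ with $|c+y|\leq t$, and $\ip\gamma c=|c+y|-|y|$. By Theorem \ref{high}(a), some $x\in P_r(G_n)$ has $\|x-c\|_1\leq\e n/3$. Hence
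\[
0\leq\ip\gamma x\leq t-\tfrac56\e n+\tfrac13\e n,
\]
so $t\geq\e n/2$.

Choose a basis of $Q^\perp$ containing $t$ words of weight at most $k$, and consider the syndrome of a random error pattern in this basis. Each of these $t$ syndrome bits has bias at least $(1-2\e)^k$, and hence entropy at most $1-\frac12(1-2\e)^{2k}$. So the syndrome has entropy at most
\[
n-\dim Q-\frac{\e n}4(1-2\e)^{2k}.
\]
When the decoder succeeds, the error pattern is the unique lightest word with its syndrome. By Fano's inequality, the syndrome has entropy at least $nH(\e)-o(n)$. Comparing the two bounds completes the proof.
\end{proof}

The loss in Theorem \ref{cap} is bounded away from zero on compact subintervals of $(0,\frac12)$. Taking $r=1$, the LP capacity function of \cite{BA15} therefore satisfies $\xi_{LP}(r')<H^{-1}(r')$ for every dual rate $0<r'<1$.

\section{Discussion and open problems}\label{s:disc}

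We end with the cases that our results leave open.

\medskip\noindent{\bf Irregular ensembles.} Theorem \ref{det} does not require regularity, but our proof of local generation does. Which degree distributions give locally generated graphs?

\medskip\noindent{\bf Channels with noiseless outputs.} Our comparison of decoders needs $\E|\gamma_1|<\infty$. On the erasure channel, the full dual code does improve the threshold, and checks of degree up to $c\log n$ do not \cite{Zhu26}. We do not treat mixtures of erasures and errors with noiseless outputs.

\medskip\noindent{\bf Lifting.} The polytope $P_r(G)$ makes the distributions for different systems of checks agree only on single variables. Theorem \ref{main} therefore does not cover Sherali--Adams lifts. For how many rounds do these keep the basic threshold exactly, and not only up to the constant factor given by \cite{GL14}?

\medskip\noindent{\bf LP capacity.} Theorem \ref{cap} separates the LP capacity of the BSC from the Shannon capacity, but it does not determine its value.

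\end{document}
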